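\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NUE}{\Theta_{\mathrm{NUE}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Non-uniquely ergodic directions of eigenforms]{A short proof that non-uniquely ergodic directions in eigenform loci have dimension $1/2$}
\author{Claude}
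\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wei and Yang proved that on a genus two eigenform with simple zeros and nonsquare discriminant, the non-uniquely ergodic directions have Hausdorff dimension $1/2$, unless the surface is an affine image of the regular decagon. We give a short proof. The splittings needed for the lower bound are constructed directly, one for each prime in a dyadic interval, by applying Liouville's inequality to a three-term arithmetic progression.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a translation surface in $\mathcal H(1,1)$, so that $X$ has genus two and the holomorphic $1$-form $\omega$ has two simple zeros. For a nonsquare discriminant $D>0$, the \emph{eigenform locus} $\mathcal E_D\subset\mathcal H(1,1)$ consists of the surfaces for which the quadratic order $\mathcal O_D$ acts on $\operatorname{Jac}(X)$ by real multiplication with $\omega$ as an eigenform.

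Each direction $\theta$ determines an area-preserving straight-line flow $f^\theta_t$ on $X$. The direction is \emph{uniquely ergodic} if every orbit that avoids the zeros is equidistributed with respect to area. We write $\NUE(X,\omega)\subset\mathbb{RP}^1$ for the set of all other directions. By the ergodic theorem it contains every \emph{nonergodic} direction, that is, every direction in which area is not an ergodic measure.

This paper gives a new proof of the following theorem of Wei and Yang.

\begin{theorem}[{\cite[Theorem 1.2]{WY}}]\label{thm:main}
Let $D>0$ be a nonsquare discriminant and let $(X,\omega)\in\mathcal E_D$. If $D=5$, assume that $(X,\omega)$ is not in the $\GL_2^+(\R)$-orbit of the regular decagon. Then
\[
\dim_H\NUE(X,\omega)=\tfrac12 .
\]
\end{theorem}

The upper bound is a theorem of Masur. For the lower bound we build, as in \cite{WY}, a tree of splittings of $X$ into two slit tori, in which children come from their parent by Dehn twists. The difficulty is to find a Diophantine condition on splittings that provides many children and is inherited by them. In \cite{WY} this is done by counting the primitive lattice points in a box, and then showing that those which fail to give suitable children lie on a few lines.

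Our condition asks only for one lattice vector $z$ whose cross product with the slit is small but not too small (Definition~\ref{def:good}). Given $z$, we look at the lattice line $z\times v=p$ for a large prime $p$. Primality provides three primitive vectors in arithmetic progression on this line. A polynomial identity and Liouville's inequality show that twisting along one of the three reproduces the condition (Lemma~\ref{lem:three} and Theorem~\ref{thm:step}). Thus every prime in a dyadic interval gives a child. There is no lattice-point count and no exceptional set to estimate. Any irrational splitting can start the construction, and a single Cantor set has dimension $1/2$.

Besides Masur's bound, we quote three facts about genus two surfaces, stated as Theorems~\ref{thm:isogeny}, \ref{thm:decagon} and~\ref{thm:irrational}. The first two are also used in \cite{WY}. The third takes the place of the orbit closure theorem used there. From number theory we need the approximation theorems of Dirichlet and Liouville, and Chebyshev's bound that $(N,2N]$ contains $\gg N/\log N$ primes for large $N$.

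\subsection{History}
On every translation surface, $\NUE$ has measure zero by Kerckhoff, Masur and Smillie \cite{KMS}, and dimension at most $1/2$ by Masur \cite{Ma}. Masur and Smillie \cite{MS} showed that the dimension is almost everywhere equal to a positive constant on components of strata in genus at least two. The constant is $1/2$ for $\mathcal H(2)$ by Athreya and Chaika \cite{AC}, and for all hyperelliptic components by Chaika and Masur \cite{ChM}. Wei \cite{We2,We3} has recently obtained further almost-everywhere results by combining splittings with effective equidistribution. These theorems do not apply to the null set $\mathcal E_D$.

For individual surfaces, Cheung \cite{Ch} obtained dimension $1/2$ on double covers of a torus from a tree of slits. Cheung, Hubert and Masur \cite{CHM} and Wei \cite{We1} determined when these covers have dimension $1/2$ and when they have dimension $0$. Building on McMullen's study of splittings \cite{Mc1,Mc3}, Cheung and Masur \cite{CM} found uncountably many minimal nonergodic directions on every non-Veech surface of genus two.

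Our framework comes from these papers. The nonergodicity criterion is from \cite{MS}, and the passage from a tree of slits to a Cantor set follows \cite{Ch,WY}. The twist, and the idea of trying consecutive twists so that one of them stays irrational, are from \cite{CM}. From \cite{WY} we take the use of parallel vectors in the two lattices, whose ratios form a finite set, and the insight that the irrationality of these ratios keeps the induction going. What is new is the inductive step in Section~\ref{sec:tree}.

\section{Splittings and Dehn twists}

For $v,w\in\R^2$ we write $v\times w=\det(v,w)$, and $|v|$ for Euclidean length. For $x\in\R$, $\|x\|$ is the distance from $x$ to $\Z$.

Slit two flat tori $T_i=\R^2/L_i$ along embedded segments with the same holonomy $w$, and glue them crosswise. If the result is $(X,\omega)$, we call $(L_1,L_2,w)$ a \emph{splitting} of $(X,\omega)$. We regard $T_1$ and $T_2$ as subsurfaces of $X$, separated by two saddle connections with holonomy $w$.

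The next statement is a form of the criterion of Masur and Smillie \cite{MS}; see also \cite[Theorem 2.1]{CM}.

\begin{lemma}\label{lem:MS}
Let $(L_1^{(n)},L_2^{(n)},w_n)$ be splittings of $(X,\omega)$ whose first tori $T_1^{(n)}$ all have the same area, and let $\theta$ be a unit vector. If
\[
\sum_n\area\bigl(T_1^{(n)}\triangle T_1^{(n+1)}\bigr)<\infty
\qquad\text{and}\qquad \theta\times w_n\to0,
\]
then the direction of $\theta$ is nonergodic.
\end{lemma}

\begin{proof}
The indicator functions of the $T_1^{(n)}$ converge in $L^1$ to that of a set $A$ with $0<\area(A)<\area(X)$. An orbit can enter or leave $T_1^{(n)}$ only across the two saddle connections, so
\[
\area\bigl(f_t^\theta T_1^{(n)}\triangle T_1^{(n)}\bigr)\le 2|t|\,|\theta\times w_n|.
\]
Letting $n\to\infty$ gives $\area(f^\theta_tA\triangle A)=0$ for every $t$.
\end{proof}

\subsection{Dehn twists}
We need only the special case of the twist of \cite[Section 3]{CM} in which the two twisting vectors are parallel.

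\begin{lemma}\label{lem:twist}
Let $(L_1,L_2,w)$ be a splitting. Suppose that $v\in L_1$ and $av\in L_2$ are primitive, where $a>0$, and that $y=v\times w$ satisfies $0<y<\area(T_1)$ and $ay<\area(T_2)$. Put $\eta=1+a$ and choose $u\in L_1$ with $v\times u=\area(T_1)$. Then for each $s\in\Z$ the same surface has a splitting $(L_1',L_2',w')$ with
\[
w'=w+s\eta v,\qquad L_1'=\Z v\oplus\Z(u+s\eta v).
\]
Moreover $\area(T_1')=\area(T_1)$ and $\area(T_1\triangle T_1')\le\eta y$.
\end{lemma}

\begin{proof}
Put $v_1=v$ and $v_2=av$. Since $0<v_i\times w<\area(T_i)$, each closed geodesic of $T_i$ in direction $v$ meets the slit at most once. Those that miss it form a cylinder $C_i$. The others, cut at the slit, sweep out a parallelogram $P_i$ with sides $v_i$ and $w$. In $X$, the parallelograms $P_1$ and $P_2$ are glued along their $w$-sides into a cylinder $C_0$, with core holonomy $\eta v$ and area $\eta y$.

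Replace the two segments of holonomy $w$ that cross $C_0$ by the segments of holonomy $w'$ with the same initial points. The terminal points are also unchanged, because $w'-w$ is a multiple of the core holonomy. The new segments cut $C_0$ into parallelograms $P_i'$ with sides $v_i$ and $w'$, and $P_i'$ has the same two $v_i$-sides as $P_i$. Hence the $T_i'=C_i\cup P_i'$ are the slit tori of a splitting. They have the same areas as the $T_i$, and $T_1\triangle T_1'\subset C_0$.

Let $u_0$ be the holonomy of a segment crossing $C_1$ from the terminal point of the slit to its initial point. Then $(v,w+u_0)$ is a positively oriented basis of $L_1$, and $(v,w'+u_0)$ is a basis of $L_1'$. Since $u\equiv w+u_0\pmod{\Z v}$, the formula for $L_1'$ follows.
\end{proof}

We call $(L_1',L_2',w')$ the \emph{$s$-fold twist along $v$}.

\section{Splittings of eigenforms}

Fix a nonsquare discriminant $D$. We use one direction of McMullen's description of $\mathcal E_D$.

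\begin{theorem}[{\cite[Theorem 8.3]{Mc3}}]\label{thm:isogeny}
Let $(L_1,L_2,w)$ be a splitting of a surface in $\mathcal E_D$. There are integers $e$ and $d\ge1$ with $e^2+4d=D$, and a root $\lambda$ of $\lambda^2=e\lambda+d$, such that $\lambda L_1$ is a subgroup of index $d$ in $L_2$.
\end{theorem}

Changing the signs of $e$ and $\lambda$ if necessary, we may assume $\lambda=(e+\sqrt D)/2>0$. There are finitely many possibilities for $(e,d,\lambda)$, and so for the ratio $\area(T_2)/\area(T_1)=\lambda^2/d$. Put
\[
\ell=D!,\qquad
\mathcal A=\Bigl\{\frac{e+\sqrt D}{2j}:\ e,j\in\Z,\ e^2<D,\ 1\le j\le D\Bigr\}.
\]
Thus $\mathcal A$ is a finite set of positive quadratic irrationals.

\begin{lemma}\label{lem:partner}
Let $(L_1,L_2,w)$ be a splitting of a surface in $\mathcal E_D$. For each primitive $v\in L_1$ there is $a(v)\in\mathcal A$ such that $a(v)v$ is primitive in $L_2$. The number $a(v)$ depends only on the class of $v$ modulo $\ell L_1$.
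\end{lemma}

\begin{proof}
Let $j$ be the largest integer with $\lambda v\in jL_2$, and put $a(v)=\lambda/j$. From $dL_2\subset\lambda L_1$ we get $(d/j)v\in L_1$, so $j\mid d$. Hence $j$ is the largest divisor of $d$ with $\lambda v\in jL_2$. This depends only on $v$ modulo $dL_1$, and $d\mid\ell$.
\end{proof}

\subsection{The decagon}
A \emph{Veech surface} is one whose stabilizer in $\SL_2(\R)$ is a lattice.

\begin{theorem}[{\cite[Theorem 1.1]{Mc2}}]\label{thm:decagon}
A Veech surface in $\mathcal H(1,1)$ that is not pulled back from a torus lies in the $\GL_2^+(\R)$-orbit of the regular decagon, which is contained in $\mathcal E_5$.
\end{theorem}

The absolute periods of a form in $\mathcal E_D$ are stable under multiplication by $\sqrt D$. They are therefore not contained in a lattice, and the form is not pulled back from a torus. So \emph{the surfaces in Theorem~\ref{thm:main} are not Veech surfaces}.

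\section{The tree of splittings}\label{sec:tree}

All splittings in this section are splittings of surfaces in $\mathcal E_D$ with $\area(T_1)=1$. Twists preserve this normalization. Unless stated otherwise, the constants in $\ll$, $\asymp$ and $O(\cdot)$, and the meaning of ``$\eps$ small'', depend only on $D$.

\subsection{Inductive step}

\begin{definition}\label{def:good}
A splitting $(L_1,L_2,w)$ is \emph{$\eps$-good} if there is a primitive $z\in L_1$ with
\[
\eps^4\le z\times w\le\eps/\ell
\qquad\text{and}\qquad
|z|\le\eps^{-2}|w|.
\]
\end{definition}

We will see that one twist along $v$ shifts the slope of the slit, measured in a basis of the first lattice, by $\eta(1/y-1)$, where $y=v\times w$. The next lemma prevents this shift from being almost rational for three values of $y$ in arithmetic progression.

\begin{lemma}\label{lem:three}
Let $\xi>0$ be a quadratic irrational and let $\eps$ be small in terms of $\xi$. If $y_1,y_2,y_3\in[\eps,14\eps]$ form an arithmetic progression with difference $\sigma\ge\eps$, then
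\[
\max_i\,\bigl\|\xi(1/y_i-1)\bigr\|\gg_\xi\eps^2 .
\]
\end{lemma}

\begin{proof}
In this proof the constants depend on $\xi$. Put $b_i=\xi(1/y_i-1)$, so that $y_i=\xi/(b_i+\xi)$ and $|b_i|\ll\eps^{-1}$. Clearing denominators in $y_1+y_3=2y_2$ gives
\[
(b_2+\xi)(b_1+b_3+2\xi)=2(b_1+\xi)(b_3+\xi).
\]
The terms in $\xi^2$ cancel, leaving $F(b)=\xi\,G(b)$, where
\[
F(b)=b_2(b_1+b_3)-2b_1b_3,\qquad G(b)=b_1-2b_2+b_3 .
\]
Also $G(b)=2\xi\sigma^2/(y_1y_2y_3)\asymp\eps^{-1}$.

Let $n_i$ be an integer nearest to $b_i$, and let $\delta=\max_i|b_i-n_i|$. Then $F(n)$ is an integer, and $G(n)=G(b)+O(1)$ is a positive integer of size $\asymp\eps^{-1}$. Liouville's inequality says that $|P-\xi Q|\gg1/Q$ for all integers $P$ and $Q\ge1$. Therefore
\[
\eps\ll|F(n)-\xi G(n)|\le|F(n)-F(b)|+\xi\,|G(n)-G(b)|\ll\delta/\eps .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:step}
There is a constant $C_D$ such that the following holds for all small $\eps$. Let $(L_1,L_2,w)$ be $\eps$-good, and let $R=K|w|$ with $K\ge\eps^{-8}$. Then $L_1$ contains $\gg\eps^4K/\log K$ pairwise nonparallel primitive vectors $v$ such that
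\begin{enumerate}
\item[(i)] $\eps\le v\times w\le14\eps$ and $R/2\le|v|\le3R$;
\item[(ii)] for some $s\in\{1,2\}$, the $s$-fold twist along $v$ is $(\eps/2)$-good, and its slit $w'$ satisfies $R/4\le|w'|\le C_DR$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $z$ be as in Definition~\ref{def:good}, and put $\tau=z\times w$ and $N=K\tau$. Then $\eps^{-4}\le\eps^4K\le N\le K$. For each prime $p\in(N,2N]$ we will find a primitive $v$ that satisfies (i), (ii) and $z\times v=p$. Parallel primitive vectors agree up to sign, so different primes give nonparallel vectors, and Chebyshev's bound gives the required number. Fix such a prime $p$, and put $B=28\ell$ and $k=B!$.

\medskip\noindent
\textbf{Step 1: the choice of $v$.}
Since $\ell\tau\le\eps$, there is a multiple $h$ of $\ell$ with $\sigma:=h\tau\in[\eps,2\eps]$. Note that $0<h\le2\eps^{-3}<p$. Choose $z^*\in L_1$ with $z\times z^*=1$, and then $m\in\Z$ with $0\le(pz^*+mz)\times w<\sigma$. The six vectors
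\[
v_i=pz^*+(m+ih)z,\qquad 1\le i\le6,
\]
satisfy $z\times v_i=p$. The numbers $v_i\times w$ form an arithmetic progression in $[\eps,14\eps]$ with difference $\sigma$.

The vector $v_i$ is primitive unless $p\mid m+ih$. This happens for at most one $i$, because $p\nmid h$ and $p>5$. So either $v_1,v_2,v_3$ or $v_4,v_5,v_6$ are all primitive. These three vectors are congruent modulo $\ell L_1$, so by Lemma~\ref{lem:partner} they have the same value of $\eta=1+a(v_i)$. Apply Lemma~\ref{lem:three} to $\xi=k\eta$, which lies in a finite set depending only on $D$. It shows that one of the three vectors, which we call $v$, satisfies
\begin{equation}\label{eq:nonres}
\bigl\|k\eta(1/y-1)\bigr\|\gg\eps^2,\qquad\text{where } y=v\times w\in[\eps,14\eps].
\end{equation}

\medskip\noindent
\textbf{Step 2: lengths.}
The identity $(z\times w)v=(z\times v)w+(v\times w)z$ reads
\[
\tau v=pw+yz .
\]
Here $|yz|\le14\eps^{-1}|w|\le p|w|/2$, and $R<p|w|/\tau\le2R$. Hence $R/2\le|v|\le3R$, which completes (i).

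Since $y\le14\eps$ is small, Lemma~\ref{lem:twist} applies to $v$. As $|w|\le\eps^8R$, the slits $w_s=w+s\eta v$ for $s=1,2$ satisfy $R/4\le|w_s|\le C_DR$.

\medskip\noindent
\textbf{Step 3: the choice of $s$.}
Choose $u\in L_1$ with $v\times u=1$ and write $w=xv+yu$. The first lattice of the $s$-fold twist has the basis $v$, $u_s=u+s\eta v$. In this basis
\[
w_s=y(\alpha_sv+u_s),\qquad \alpha_s=x/y+s\eta(1/y-1).
\]
Applying \eqref{eq:nonres} to $\alpha_2-\alpha_1$, we find $s\in\{1,2\}$ with $\|k\alpha_s\|\gg\eps^2$. By Dirichlet's theorem there are coprime integers $q,r$ with $1\le q\le B$ and $|q\alpha_s-r|\le1/B$. Since $q\mid k$, we also have $|q\alpha_s-r|\ge\|k\alpha_s\|/k\gg\eps^2$.

The vector
\[
z'=rv+qu_s=\frac qy\,w_s-(q\alpha_s-r)v
\]
is primitive in the new lattice, and $|z'\times w_s|=y\,|q\alpha_s-r|$. Therefore
\[
\eps^3\ll|z'\times w_s|\le\frac{14\eps}{B}=\frac{\eps/2}{\ell},
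\qquad
|z'|\le\frac B\eps|w_s|+|v|\ll\eps^{-1}|w_s| .
\]
For small $\eps$, one of $\pm z'$ shows that the $s$-fold twist is $(\eps/2)$-good.
\end{proof}

\subsection{The tree}\label{sec:children}
Put
\[
\eps_n=2^{-n},\qquad R_n=2^{n^3},\qquad m_n=2^{3n^2-2n}.
\]
A splitting has \emph{level $n$} if it is $\eps_n$-good and $R_n/4\le|w|\le C_DR_n$. For such a splitting, apply Theorem~\ref{thm:step} with $\eps=\eps_n$ and $R=R_{n+1}$, so that $K\asymp2^{3n^2+3n}$. If $n$ is large in terms of $D$, then $K\ge\eps_n^{-8}$ and the theorem provides at least $m_n$ vectors $v$. Keep exactly $m_n$ of them, with one twist as in (ii) for each. The resulting splittings have level $n+1$, and we call them the \emph{children} of the given one. Thus every splitting of large level is the root of an infinite tree.

\section{Initial step}

The root comes from the following qualitative result. For eigenforms, which is the only case we use, it is due to McMullen.

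\begin{theorem}[{\cite[Theorem 7.5]{Mc1}, \cite[Corollary 4.4]{CM}}]\label{thm:irrational}
A surface in $\mathcal H(1,1)$ that is not a Veech surface has a splitting $(L_1,L_2,w)$ such that, for at least one $i$, the vector $w$ is not a scalar multiple of a vector of $L_i$.
\end{theorem}

\begin{proposition}\label{prop:root}
Let $(X,\omega)$ be as in Theorem~\ref{thm:main}. After rescaling $\omega$ by a positive number, $(X,\omega)$ has splittings of arbitrarily large level.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:decagon}, the surface is not a Veech surface. Take the splitting given by Theorem~\ref{thm:irrational}, and rescale so that $\area(T_1)=1$. The two lattices have the same directions by Theorem~\ref{thm:isogeny}, so $w$ has irrational slope in a basis of $L_1$. Dirichlet's theorem then gives a constant $M$, depending on the splitting, and infinitely many primitive $z\in L_1$ with $0<z\times w\le M/|z|$.

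For such a $z$, define $n$ by $\eps_n/2<\ell\,(z\times w)\le\eps_n$. Then $|z|\le2\ell M/\eps_n$, and $n\to\infty$ as $|z|\to\infty$. So the splitting is $\eps_n$-good for infinitely many $n$. When such an $n$ is large, $R_{n+1}\ge\eps_n^{-8}|w|$, and Theorem~\ref{thm:step} gives a splitting of level $n+1$.
\end{proof}

\section{A Cantor set of dimension $1/2$}

Let $(X,\omega)$ be as in Theorem~\ref{thm:main}. Rescaling does not change $\NUE(X,\omega)$, so by Proposition~\ref{prop:root} we may take a splitting of large level $n_0$ and form the tree of Section~\ref{sec:children}. We give $\mathbb{RP}^1$ the angle metric, so that
\[
\frac{|v\times w|}{|v||w|}\le\dist([v],[w])\le\frac\pi2\,\frac{|v\times w|}{|v||w|}.
\]
To a node of level $n$ with slit $w$, attach the closed arc $I(w)$ with centre $[w]$ and radius $\rho_n=\eps_nR_n^{-2}$. Put $\delta_n=R_n^{-2}/10$.

\begin{lemma}\label{lem:arcs}
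If $n_0$ is large, the arc of each child lies in the arc of its parent, and the arcs of distinct nodes of level $n$ are at distance at least $\delta_n$.
\end{lemma}

\begin{proof}
Let $w'=w+s\eta v$ be the slit of a child of a node of level $n$. Both $|w\times w'|$ and $|v\times w'|$ are $O(\eps_n)$, so
\[
\dist([w],[w'])\ll\frac{\eps_n}{R_nR_{n+1}},
\qquad
\dist([v],[w'])\ll\frac{\eps_n}{R_{n+1}^2}.
\]
The first bound and $\rho_{n+1}$ are both $o(\rho_n)$, so $I(w')\subset I(w)$. By the second bound, $I(w')$ lies within $O(\eps_nR_{n+1}^{-2})$ of $[v]$.

Two siblings come from nonparallel vectors of length at most $3R_{n+1}$ in the same lattice of covolume one. These vectors make an angle of at least $R_{n+1}^{-2}/9$. Hence the arcs of siblings are at distance at least $\delta_{n+1}$. Since $\delta_n$ decreases, the claim for arbitrary pairs of nodes follows by induction.
\end{proof}

Let $E$ be the Cantor set of directions that lie in an arc of every level $n\ge n_0$.

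\begin{proposition}\label{prop:E}
Every direction in $E$ is nonergodic, and $\dim_HE\ge1/2$.
\end{proposition}

\begin{proof}
A direction in $E$, represented by a unit vector $\theta$, determines a branch of the tree with slits $w_n$. Along this branch $\area(T_1^{(n)}\triangle T_1^{(n+1)})\ll\eps_n$ by Lemma~\ref{lem:twist}, and $|\theta\times w_n|\le|w_n|\rho_n\to0$. So Lemma~\ref{lem:MS} applies.

Let $\mu$ be the probability measure on $E$ that gives equal mass to all arcs of the same level. As $n\to\infty$, an arc of level $n$ has mass
\[
(m_{n_0}\cdots m_{n-1})^{-1}=2^{-n^3+O(n^2)}.
\]
A Borel set $U$ with $\delta_{n+1}\le\diam U<\delta_n$ meets at most one such arc, and $\diam U\ge2^{-2n^3-O(n^2)}$. Hence for every $\kappa<1/2$ we have $\mu(U)\le(\diam U)^\kappa$ whenever $\diam U$ is small enough. The mass distribution principle \cite[Section 4.1]{Fa} gives $\dim_HE\ge1/2$.
\end{proof}

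\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:E} gives $\dim_H\NUE(X,\omega)\ge\dim_HE\ge1/2$. By Masur's theorem \cite{Ma}, $\dim_H\NUE\le1/2$ on every translation surface.
\end{proof}

\begin{remark}
In the inductive step, the assumption that $D$ is not a square is used only for Liouville's inequality in Lemma~\ref{lem:three}. It cannot be dropped from the theorem, since there are non-Veech surfaces of discriminant $4$ whose nonergodic directions have dimension $0$ \cite{CHM}.
\end{remark}

\end{document}
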